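\documentclass[prl,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref,enumitem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exact spatial spectrum of holographic nonequilibrium steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Far from an obstacle, a steady flow returns to equilibrium through a discrete set of spatial collective modes. We determine the structure of this entire spectrum for the stress tensor of the fluid dual to the Schwarzschild-AdS black brane, in every dimension $d\geq3$ and at every subluminal flow velocity. We prove that all wavenumbers are purely imaginary and non-degenerate, and that the downstream modes obey an exact quantisation condition. It follows that within each channel the decay lengths are analytic in the velocity, with the single exception of the longitudinal transition at the speed of sound. We also promote the hydrodynamic relation between the transverse decay length and $\eta/s$ to a two-sided bound valid at all velocities. The main tool is a functional relation obtained by continuing the perturbations to the black hole singularity.
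\end{abstract}

\maketitle

Much of what is understood about strongly coupled matter away from equilibrium is encoded in a spectrum. The best known example is the late-time relaxation of a holographic plasma, which follows the quasinormal modes (QNM) of the dual black hole \cite{HH,KS}. Such spectra are seldom under analytic control. Dissipation makes the eigenvalue problem non-self-adjoint, so modes can collide and move into the complex plane as parameters are varied, and they are usually followed numerically, a few at a time.

A spatial counterpart of QNMs was introduced by Sonner and Withers \cite{SW} for nonequilibrium steady states (NESS) in which a fluid is driven past an obstacle \cite{FW}. On either side the flow approaches a constant velocity $v$ through time independent modes $\propto e^{ikx}$, and is dominated by the mode $k_*$ with the smallest $|{\rm Im}k|$. They computed the first few modes of a holographic CFT$_3$ numerically and found ${\rm Re}k=0$ in each case. They also identified a phase transition at the speed of sound $c_s$, and related the decay lengths to $\eta/s$ at first order in gradients.

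Whether these features extend to the full spectrum has remained open. Purely imaginary wavenumbers were established analytically for $d=2$ and in the decoupled sector at $d\to\infty$, but charged black branes have oscillatory modes and further transitions \cite{SW,NSW}. More recently Gavassino proved that ${\rm Re}k=0$ for media with a self-adjoint, purely relaxational evolution equation \cite{Gav}. Black branes lie outside that class, since their QNMs oscillate even at zero momentum.\footnote{At $v=0$ the problem is self-adjoint and computes glueball masses \cite{Csaki}. Modes which decay at the horizon can likewise be treated as bound states, as is done at fixed superluminal $\omega/q$ in \cite{BHK}. Large momentum asymptotics at fixed timelike $\omega/q$ are obtained in \cite{JR}.} The main difficulty is downstream of the obstacle, where the modes are resonances and the usual inner product diverges at the horizon.

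In this work we settle the question for the neutral black brane in all dimensions $d\geq 3$. We show that every mode is purely imaginary and simple, so that the sonic transition is the only one in any channel. We obtain an exact quantisation condition for the wake, and bound the transverse decay length in terms of $\eta/s$ without a gradient expansion. Our approach is to rotate the radial coordinate onto a complex ray joining the boundary to the singularity, along which the problem is self-adjoint. Continuation to the singularity is familiar from asymptotic QNM calculations \cite{MN}; here it is used exactly. The result is a Bethe equation, to which we adapt the argument devised by Dorey, Dunning and Tateo for $\mathcal{PT}$-symmetric oscillators \cite{DDT,Shin}.\footnote{Bethe equations for the QNMs of other backgrounds appear in \cite{FG}.}

\textbf{Kinematics and hydrodynamics.}
Let the obstacle depend only on $x$. A boost along the obstacle turns a flow with speed $v$ and incident angle $\theta$ into a normally incident one with speed $v\cos\theta/\sqrt{1-v^2\sin^2\theta}$, and leaves $k$ unchanged. It therefore suffices to take the flow along $+x$, with $0<v<1$ and $\gamma=1/\sqrt{1-v^2}$. In the fluid rest frame a stationary mode has momentum $q=\gamma k$ and frequency $\omega=-vq$. We write
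\be
k=-i\kappa/\gamma ,
\ee
so that ${\rm Re}\kappa>0$ upstream and ${\rm Re}\kappa<0$ downstream. First order conformal hydrodynamics, with $c_s^2=1/(d-1)$, contains one transverse and one longitudinal mode \cite{SW},
\be
\kappa\simeq\frac{sT}{\eta}\,v,\qquad \kappa\simeq\frac{sT}{\eta}\,\frac{d-1}{d-2}\,(v-c_s).\label{hydro}
\ee
These expressions apply only near $v=0$ and $v=c_s$ respectively.

\textbf{Holography for CFT$_d$.}
Equilibrium is described by the black brane $ds^2=z^{-2}(-fdt^2+d{\bf x}^2+dz^2/f)$ with $f=1-z^d$, so that $4\pi T=d$ and $\eta/s=1/4\pi$. We use the radial coordinate $u=z^d$ and abbreviate
\begin{align}
E&=\kappa^2, & \nu&=v\kappa/d, & a&=1-v^2,\nonumber\\
\tau&=2/d, & \varphi&=2\pi/d, & b&=\tfrac{2(d-1)}{d-2}\,a .
\end{align}
At fixed $v$ the gauge invariant variable of each channel \cite{KS,Morgan} obeys
\be
(PZ')'+(R+Ew)Z=0,\qquad w=\frac{P\,u^{\tau-2}(a-u)}{d^2f^2},\label{master}
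\ee
where a prime denotes $d/du$ and
\begin{center}
\begin{tabular}{c|c|c|c}
channel & $P$ & $R$ & $Z_0$\\ \hline
tensor & $f$ & $0$ & $1$\\
transverse & $f/(a-u)$ & $0$ & $1$\\
longitudinal & $\;f/(b-u)^2\;$ & $\;(b-u)^{-3}\;$ & $\;u+b-2$
\end{tabular}
\end{center}
Here $Z_0$ solves \eqref{master} at $E=0$. For $d=3$ the first row describes a massless scalar. All solutions are holomorphic at the apparent singularities $u=a$ and $u=b$. Two velocities are special. We have $b=2$ at $v=c_s$, and $b=1$ at the butterfly velocity $v_B=\sqrt{d/(2d-2)}$.

Let $\chi\sim u$ be the source-free solution at the boundary. The solution regular on the future horizon is
\be
\psi(u;\kappa)=\frac{f^{\nu}\,G(u)}{\Gamma(1+2\nu)},\qquad G(1)=Z_0(1),\label{psi}
\ee
with $G$ holomorphic at $u=1$. Both are entire in $\kappa$. Writing $[Z_1,Z_2]=P(Z_1Z_2'-Z_1'Z_2)$ for the conserved Wronskian, the spatial collective modes are the zeros of
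\be
Q(\kappa)=[\psi,\chi]=P(0)\,\psi(0;\kappa).
\ee
At $v=v_B$ the longitudinal $Q$ is defined by continuity. That point is treated in the supplemental material, where we also derive the longitudinal equation and show that $Q$ is jointly analytic in $(\kappa,v)$.

We shall prove the following for all $d\geq3$ and $0<v<1$.
\begin{enumerate}[label=(\alph*)]
\item In each channel all zeros of $Q$ are real and simple, and there are infinitely many of either sign.
\item The downstream modes solve the quantisation condition \eqref{quant}. In the tensor and transverse channels there is exactly one for each integer $n\geq1$. In the longitudinal channel there is exactly one for each $n\geq2$, and one more, with $n=1$, precisely when $v<c_s$.
\item In each channel and on each side $k_*(v)$ is analytic, except in the longitudinal channel at $v=c_s$, where it jumps on both sides.
\item The upstream transverse decay length $\ell=1/|k_*|$ obeys
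\be
\frac{1}{\gamma}\,\frac{\eta}{s}\;<\;vT\ell\;<\;\gamma\Big(1-\frac{2v^2}{d}\Big)\frac{\eta}{s}.\label{bound}
\ee
\end{enumerate}

\textbf{Downstream modes from the black brane interior.}
The singularity $u=\infty$ singles out a third solution, $y$, with $y/Z_0\to1$. The Frobenius expansions at the two ends have the form
\be
\chi=u\,F_0(u,Eu^\tau),\qquad y=Z_0\,F_\infty(1/u,Eu^{\tau-1}).\label{frob}
\ee
Here $F_0$ and $F_\infty$ have real coefficients, are holomorphic near zero in their first argument, and are entire in their second. Thus $E$ enters both \eqref{master} and \eqref{frob} only through $Eu^\tau$.

Now continue $\chi$ and $y$ through the upper or lower half plane to $u<0$. There \eqref{master} becomes the real equation
\be
(PZ')'+(R+\lambda\hat w)Z=0,\quad \hat w=\frac{P|u|^{\tau-2}(a-u)}{d^2f^2},\label{ray}
\ee
evaluated at $\lambda=Ee^{\pm i\varphi}$. Since the flow is subluminal, $a$ and $b$ are positive, and so $P$ and $\hat w$ are positive on the whole ray. If $\chi_\pm$ denote the two continuations of $\chi$, then
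\be
[y,\chi_\pm]=B(Ee^{\pm i\varphi})
\ee
for a single real entire function $B$. Its zeros $\lambda_j$ are the eigenvalues of the Sturm-Liouville problem \eqref{ray}. In the supplemental material we show that $B$ has order at most $1/2$, so that it is a constant times the convergent product over its zeros. We also show that the $\lambda_j$ are real, simple and non-negative, with one exception: the subsonic longitudinal channel has exactly one negative eigenvalue.

To relate $B$ to $Q$, take $2\nu\notin\mathbb Z$. From \eqref{psi}, $[\psi(\kappa),\psi(-\kappa)]=c\sin(2\pi\nu)/\pi$, where $c=-1/v^2$ in the transverse channel and $c=1$ otherwise. Hence, for some coefficient $c_1$,
\be
\chi=c_1\psi(\kappa)+\frac{\pi Q(\kappa)}{c\sin 2\pi\nu}\,\psi(-\kappa).
\ee
On passing above or below the horizon, $\psi$ becomes $e^{\mp i\pi\nu}\tilde\psi$, where $\tilde\psi$ is \eqref{psi} with $f^\nu$ replaced by $(u-1)^\nu$. The first term therefore cancels in $e^{i\pi\nu}\chi_+-e^{-i\pi\nu}\chi_-$. Taking the Wronskian with $y$ and defining $\tilde Q=[y,\tilde\psi]$, we obtain
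\be
e^{i\pi\nu}B(Ee^{i\varphi})-e^{-i\pi\nu}B(Ee^{-i\varphi})=\frac{2\pi i}{c}\,Q(\kappa)\,\tilde Q(-\kappa).\label{functional}
\ee
Both sides are entire, so this holds for all $\kappa$. In particular, every mode $\kappa=-\mu$ satisfies the Bethe equation
\be
B(\mu^2e^{i\varphi})=e^{2\pi i v\mu/d}\,B(\mu^2e^{-i\varphi}).\label{bethe}
\ee

Assume for now that all $\lambda_j\geq0$, and suppose that \eqref{bethe} has a non-real root with ${\rm Re}\mu\geq0$. By complex conjugation we may take ${\rm Im}\mu>0$, so that ${\rm Im}E\geq0$. Then $Ee^{i\varphi}\notin[0,\infty)$, and the left hand side of \eqref{bethe} is nonzero. For each zero of $B$,
\be
|\lambda_j-Ee^{i\varphi}|^2-|\lambda_j-Ee^{-i\varphi}|^2=4\lambda_j\sin\varphi\;{\rm Im}E\geq0.\label{modulus}
\ee
Since also $|e^{2\pi iv\mu/d}|<1$, the right hand side of \eqref{bethe} is strictly smaller in modulus than the left. This is a contradiction, so all modes with ${\rm Re}\kappa\leq0$ have real $\kappa$.

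For $\mu>0$ the left hand side of \eqref{functional} is a nonvanishing factor times $\sin h(\mu)$, and \eqref{bethe} reads
\be
h(\mu)\equiv\frac{\pi v\mu}{d}+\sum_j\arg\big(\lambda_j-\mu^2e^{-i\varphi}\big)=n\pi ,\label{quant}
\ee
with each argument in $(0,\pi)$. When all $\lambda_j\geq0$ we have $h'>0$, $0\leq h(0^+)<\pi$ and $h\to\infty$. There is then exactly one root for each $n\geq1$, and it is simple. By \eqref{functional} it is a simple zero of exactly one of $Q(-\mu)$ and $\tilde Q(\mu)$.

In the tensor and transverse channels the second possibility does not occur. For $u>1$ the equation is $(|P|Z')'=\mu^2|w|Z$, and $\tilde\psi(\mu)$ vanishes at the horizon. Thus $|P|\tilde\psi'$ is positive and increasing, whereas $Py'\to0$ at infinity, so $\tilde Q(\mu)\neq0$. This proves (b) in these channels.

In the longitudinal channel exactly one root belongs to $\tilde Q$, and it has $n=1$. For $v<c_s$ the negative eigenvalue spoils \eqref{modulus}, but the existence of this one real root turns out to exclude all non-real ones. Both facts are proved in the supplemental material.

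\textbf{Upstream modes and $\eta/s$.}
For ${\rm Re}\kappa>0$ a mode vanishes at the horizon, and integration by parts gives
\be
\int_0^1\big(P|Z'|^2-R|Z|^2\big)=E\,I,\qquad I=\int_0^1w|Z|^2.\label{green}
\ee
If $I\neq0$ then $E$, and hence $\kappa$, is real. The zero is then also simple, because Lagrange's identity gives $\partial_EQ=-\int_0^1w\psi\chi\propto I$. In the tensor channel $I\neq0$ because the left hand side of \eqref{green} is positive. In the transverse channel $I\neq 0$ because $w>0$. The longitudinal case, and the existence of infinitely many upstream modes, are treated in the supplemental material. This completes (a).

To prove (d), set $\Pi=PZ'$ in the transverse channel and $p=fu^{2-\tau}$. Then $p\Pi'=-EZ/d^2$ and
\be
(p\Pi')'=\nu^2\big(f^{-1}-v^{-2}\big)\Pi .
\ee
For $\Pi$ finite at $u=0$ and vanishing at the upper limit, completing the square gives
\begin{align}
\mathcal E_\nu[\Pi]&\equiv\int p\,\Pi'^2+\nu^2\big(f^{-1}-v^{-2}\big)\Pi^2\label{form}\\
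&=\int p\Big(\Pi'+\frac{\nu u}{p}\Pi\Big)^2+\nu\Big[1-\frac{\nu}{v^2}+\nu\frac{1-u^\tau}{1-u}\Big]\Pi^2 .\nonumber
\end{align}
A mode has $\mathcal E_\nu=0$. On $(0,1)$ we have $\tau<(1-u^\tau)/(1-u)<1$, so the square bracket is positive for $\nu\leq\nu_-\equiv v^2/(1-\tau v^2)$. Every upstream mode therefore has $\nu>\nu_-$.

At $\nu_+\equiv v^2/(1-v^2)$ the bracket is negative. The trial function $\Pi_+=\exp(-\nu_+\int_0^u t\,dt/p)$ removes the first term, so $\mathcal E_{\nu_+}[\Pi_+]<0$. Suppose there were no mode with $0<\nu<\nu_+$, and consider $\Pi_\chi=P\chi'$. For $\nu\leq\nu_-$ it has no zero $u_0\in(0,1)$, by \eqref{form} applied on $(0,u_0)$. As $\nu$ increases no zero can enter at $u=0$, where $\Pi_\chi=1/a$, or at the horizon, where $\Pi_\chi\propto Qf^{-\nu}$. Since zeros are simple, $\Pi_\chi>0$ on $(0,1)$ up to and including $\nu=\nu_+$. But then $\mathcal E_{\nu_+}[\Pi_+]=\int p\,\Pi_\chi^2\,[(\Pi_+/\Pi_\chi)']^2\geq0$, a contradiction.

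The leading mode thus has $\nu_-<\nu<\nu_+$. Substituting $\nu=\gamma v/(4\pi T\ell)$ gives \eqref{bound}. Both sides reduce to the prediction \eqref{hydro} as $v\to0$.

\textbf{Phase transitions and NESS profiles.}
Simple real zeros of $Q$ depend analytically on $v$ and cannot cross one another. The leading mode on either side can therefore fail to be analytic only when a zero passes through $\kappa=0$. There $\psi=Z_0$, and $Z_0(0)$ vanishes only in the longitudinal channel at $b=2$. For $b=2$ one finds $\psi=u[1+\nu(\log f+4/u+{\rm const})]+O(\kappa^2)$, so nearby
\be
\psi(0;\kappa)=b-2+4\nu+O\big(\kappa^2,(b-2)\kappa\big).
\ee
Exactly one mode passes from the downstream to the upstream side as $v$ increases through $c_s$, at the rate given in \eqref{hydro}. All other modes stay away from the origin, so $k_*$ jumps on both sides. This proves (c).

These results also fix the profile of the NESS at linear order in the obstacle. Take a Gaussian deformation of the boundary metric, the shape used in \cite{SW}, with Fourier transform $\hat s(k)$, and let $v\neq c_s$. Up to contact terms and constant factors, the stress tensor response in a given channel is $\int dk\,e^{ikx}\,\hat s\,\mathcal R/Q$, where $\mathcal R$ is the coefficient of $\chi$ in the near-boundary expansion of $\psi$ \cite{KS}. Both $\mathcal R$ and $Q$ are entire of order at most one (see the supplemental material), and $Q$ vanishes only on the imaginary $k$ axis. The minimum modulus theorem \cite{Titch} then gives $|\mathcal R/Q|\leq\exp|k|^{3/2}$ at large $|{\rm Re}k|$, which the Gaussian overwhelms. Shifting the contour, we find
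\be
\delta\langle T\rangle(x)=\sum_{|k_n|<K}C_n\,e^{-|k_n||x|}+O\big(e^{-K|x|}\big)
\ee
for any $K>0$ different from all $|k_n|$. The sum runs over the modes on the side in question. No oscillating factor or power of $x$ occurs at any order.

\textbf{Discussion.}
We have shown that the spatial spectrum of a neutral holographic fluid consists of two ladders of purely damped modes in each channel, which exchange a single mode at the speed of sound. The non-self-adjoint problem for the wake is solved by \eqref{quant} in terms of the self-adjoint problem \eqref{ray}. The proof uses two properties of the background. One is subluminality, which makes the weight in \eqref{ray} positive. It fails for the oscillating QNMs at $q=0$. The other is that $f$ depends on $z$ only through $z^d$. This fails for charged branes, where oscillatory modes do occur \cite{NSW}.

Our statements concern the mode spectrum and linear response. That the same modes govern the tails of nonlinear flows is supported by the constructions of \cite{SW,NSW}, and we have not proved it here. We hope that control over the full spectrum will be a useful starting point for such a proof.

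\section{Supplemental material}

\subsection{Master equations of Schwarzschild}
The tensor and transverse cases of \eqref{master} are Eqs.~(3.18) and (3.20) of \cite{Morgan}, written in terms of $u=z^d$ with $q^2=-E$ and $\omega^2=v^2q^2$. For the longitudinal case take
\begin{align}
z^2\delta g=e^{iq(x+vt)}\Big[&-fA\,dt^2-2C\,dt\,dx\nonumber\\
&+(S-H)\,dx^2+\tfrac{1}{d-2}H\,d{\bf x}_\perp^2\Big],
\end{align}
and define $\epsilon=-Eu^{\tau-2}/d^2$, $\Theta=f(A+S)'/(u\,d)$ and $F=v^2S+2vC-fA$. The three radial constraints and the ${\bf x}_\perp$ component of the Einstein equations are
\begin{align}
vC'&=f(A+H)'-A/2,\nonumber\\
fC'+C&=-v(fS'+S/2),\nonumber\\
(d-1)\Theta+S'/2&=\epsilon\,(F-fH)/f,\nonumber\\
(fH')'&=(d-2)\Theta+\epsilon\,(a-u)H/f.
\end{align}
The first two imply
\begin{align}
2fF'+F&=2f^2H',\nonumber\\
f(a-u)S'&=u\,d\,f\Theta+f^2H'+F/2 .
\end{align}
The gauge invariant variable of \cite{KS} is $Z=F+Z_0H/2$. We also set $X=H/2+fH'$, $V=H/2-2f(fH')'$ and $J=1-4\epsilon(a-u)$. Eliminating $S'$ and $\Theta$, and using $Z_0+2f=b-u$, we obtain
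\begin{gather}
2fZ'=(b-u)X-Z,\qquad 2fX'=X-V,\label{sys1}\\
\mathcal C\equiv 2fX+JZ-(b-u)V=0.\label{constraint}
\end{gather}
Eliminating $X$ and $V$ gives \eqref{master}, which for $d=4$ is the sound channel equation of \cite{KS}. Since $J'=4(1-\tau)\epsilon(b-u)/u$, differentiating \eqref{constraint} gives
\be
2fV'=JX-V+8(1-\tau)\,\epsilon fZ/u.\label{sys2}
\ee
For $b\neq1$ the system \eqref{sys1}, \eqref{sys2} is regular at $u=b$. Every solution $Z$ is therefore holomorphic there, with $2fZ'+Z=0$. As this applies also to $Z_0$, the ratio $W=Z/Z_0$ obeys
\be
(PZ_0^2W')'+EwZ_0^2W=0,\qquad W'(b)=0.\label{Weq}
\ee
In the transverse channel the first order system for $(Z,PZ')$ is manifestly regular at $u=a$.

\subsection{The butterfly velocity}
Joint analyticity of $Q$ in $(\kappa,v)$ follows from the Frobenius series \eqref{psi}, except in the longitudinal channel at $b=1$. For every $b$, the system \eqref{sys1}, \eqref{sys2} has a regular singular point at the horizon with exponents $\pm\nu$ and $1/2$. Consider its Frobenius solution with leading term
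\be
(Z,X,V)=\frac{f^\nu}{\Gamma(1+2\nu)}\big(b-1,\;1-2\nu,\;1-4\nu^2\big).
\ee
This is jointly analytic, including at $b=1$, unless $2\nu$ is a negative integer. The system implies $2f\mathcal C'=-\mathcal C$, so $\mathcal C\propto\sqrt f$ vanishes on this solution for generic $\nu$, and hence for all $\nu$. Thus $Z=\psi$ for $b\neq1$. The remaining points, with $b=1$ and $2\nu$ a negative integer, are isolated in $\mathbb C^2$, and so are removable by Hartogs' theorem.

At $b=1$ we have $Z_0=-f$, and \eqref{Weq} is the tensor equation. The first of \eqref{sys1} fixes the coefficient of $f^{1+\nu}$ in $Z$, giving
\be
Q_{\rm long}=\frac{2\nu-1}{2\nu+1}\,Q_{\rm tensor}\qquad(v=v_B).\label{vB}
\ee
The values $\nu=\pm1/2$ are the known pole-skipping points \cite{GSS,BDV}. We show below that $Q_{\rm tensor}\neq0$ at $\nu=1/2$. Statement (a) at $v_B$ then follows from the tensor case.

\subsection{Growth and zeros of the determinants}
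Let $|\lambda|$ be large. By \eqref{frob}, $\chi$ and its derivative are polynomially bounded in $|\lambda|$ at $|u|=|\lambda|^{-1/\tau}$, and so are $y$ and its derivative at $|u|=|\lambda|^{1/(1-\tau)}$. In terms of $t=\log|u|$ these points are a distance $O(\log|\lambda|)$ apart, and \eqref{ray} has the form $Z_{tt}+O(1)Z_t+O(|\lambda|)Z=0$ uniformly. Gronwall's inequality gives $\log|B|\leq{\rm const}\,|\lambda|^{1/2}\log|\lambda|$. By Hadamard's theorem \cite{Titch}, $B$ is a constant times $\prod_j(1-\lambda/\lambda_j)$, with a factor $\lambda$ if zero is an eigenvalue.

At a zero of $B$ we have $\chi\propto y$, and ${\rm Im}(P\bar\chi\chi')$ vanishes at both ends of the ray. Hence ${\rm Im}\lambda\int\hat w|\chi|^2=0$ and the zero is real. It is simple because $B'\propto\int\hat w\chi^2$. Since $\chi$ and $y$ are the principal solutions at the two ends, Sturm's oscillation theorem applies \cite{Weid}: the number of negative eigenvalues equals the number of zeros on $u<0$ of $y|_{\lambda=0}=Z_0$. This is one in the longitudinal channel with $b>2$, and zero otherwise. Zero is an eigenvalue only if $Z_0(0)=0$. The eigenvalues and $B$ vary continuously with $v$ and with real $d\geq3$. So does $h$, since the sum in \eqref{quant} is $-\arg B(\mu^2e^{i\varphi})$, measured from a real point below the spectrum.

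The same estimate bounds $\psi$. If $2\nu$ is at distance at least $1/4$ from the negative integers, the Frobenius recursion bounds the $j$th coefficient of $G$ by $({\rm const}\,|\kappa|^2)^j$, so $G=O(1)$ at $f=|\kappa|^{-3}$. We propagate from there to $u=|\kappa|^{-d}$ in the variable $\log(u/f)$, along a path avoiding $a$ and $b$. This bounds $Q$ and $\mathcal R$ by $\exp({\rm const}\,|\kappa|\log|\kappa|)$, and the maximum principle covers the omitted discs. At $v_B$ the longitudinal case reduces to the tensor one.

\subsection{Longitudinal modes downstream}
\emph{The interior determinant.} We first show that for $b>1$ the function $\tilde Q(\mu)$ has exactly one positive zero $\mu_s$, that it changes sign there, and that $h(\mu_s)=\pi$.

On $u>1$, \eqref{Weq} reads $(rW')'=E\rho W$ with $E=\mu^2$ and
\be
r=\frac{(u-1)Z_0^2}{(u-b)^2},\qquad \rho=\frac{u^{\tau-2}(u-a)Z_0^2}{d^2(u-1)(u-b)^2},
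\ee
both positive. Hence $\tilde\psi/Z_0$ is positive and increasing on $(1,b]$, while $y/Z_0$ is positive and decreasing on $[b,\infty)$. Normalise each to one at $u=b$, call them $W_L$ and $W_R$, and join them into a function $W_E$ with $0<W_E\leq1$. Their Wronskian is a nonvanishing multiple of $\tilde Q(\mu)$. By \eqref{Weq} it equals the limit of $r(W_L'-W_R')$ at $u=b$. Since $rW_L'=E\int_1^u\rho W_L$ and $rW_R'=-E\int_u^\infty\rho W_R$, this limit is $E\,D(E)$, where
\be
D(E)={\rm f.p.}\!\int_1^\infty\rho\,W_E\,du
\ee
is the Hadamard finite part at $u=b$.

Differences $D(E_1)-D(E_2)=\int\rho\,(W_{E_1}-W_{E_2})$ are ordinary convergent integrals. By Sturm comparison, for each $u\neq b$ the value $W_E(u)$ decreases strictly from one to zero as $E$ runs from $0$ to $\infty$. So $D$ is strictly decreasing. By monotone convergence $D\to+\infty$ as $E\to0$, because $\rho$ is not integrable at the horizon for $v>0$. Likewise $D\to-\infty$ as $E\to\infty$, because $\rho$ is not integrable at $b$. There is thus a unique zero $\mu_s$, at which $\tilde Q$ changes sign, and it depends continuously on the parameters.

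By \eqref{functional}, $h(\mu_s)/\pi$ is an integer. It is therefore constant on the connected set of real $d\geq3$ and $0<v<v_B$, and we evaluate it at $d=4$ as $v\to0$. At $v=0$ we have $b=3$, and for every $E>0$,
\be
D(E)<\frac1{16}\,{\rm f.p.}\!\int_1^\infty\frac{(u+1)^2\,du}{u^{3/2}(u-3)^2}=-\frac1{24},
\ee
using the antiderivative $-\frac23(3u-1)/[\sqrt u\,(u-3)]$. At fixed $E$ the Wronskian is continuous at $v=0$, so $\mu_s\to0$ as $v\to0$. In this limit $B(0)\neq0$ and there is one negative eigenvalue, so $h(\mu_s)\to\pi$. Hence $h(\mu_s)=\pi$ throughout.

\emph{Flows with $v\geq c_s$.} Here all $\lambda_j\geq0$, so \eqref{quant} has one simple root $\mu_n(v)$ for each $n\geq1$. For $v<v_B$ we have just shown that it is a mode precisely when $n\geq2$. The set of $v\in(c_s,1)$ for which $Q(-\mu_n(v))=0$ is closed. It is also open, because a zero of $Q$ persists under small changes of $v$, and for $v\neq v_B$ it must solve \eqref{bethe}. The conclusion therefore holds for all $c_s\leq v<1$.

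\emph{Flows with $v<c_s$.} Let $\lambda_0$ be the negative eigenvalue, and let $h_+$ be $h$ without the term $j=0$. The function
\be
\sigma(E)=e^{2ih_+}=e^{2\pi iv\sqrt E/d}\prod_{j\geq1}\frac{\lambda_j-Ee^{-i\varphi}}{\lambda_j-Ee^{i\varphi}}
\ee
satisfies $|\sigma|<1$ for ${\rm Im}E>0$ and for $E<0$, by \eqref{modulus}. The Bethe equation becomes a fixed point equation,
\be
E=M(E)\equiv\lambda_0\,\frac{1-\sigma(E)}{e^{i\varphi}-\sigma(E)e^{-i\varphi}}.
\ee
This M\"obius transformation of $\sigma$ maps the unit disc onto the upper half plane. Thus ${\rm Im}M>0$ for ${\rm Im}E>0$, and also for $E<0$, where there can consequently be no root. For $E>0$,
\be
M-E=\frac{{\rm Im}\big[e^{ih_+}(|\lambda_0|+Ee^{-i\varphi})\big]}{\sin(\varphi-h_+)},
\ee
which near a root is $h-n\pi$ times a positive analytic function.

We now use the classical Julia-Wolff argument for self-maps of the half plane. The Herglotz representation of $M$ gives
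\begin{align}
\mathcal K(E_1,E_2)&\equiv\frac{M(E_1)-\overline{M(E_2)}}{E_1-\bar E_2}\nonumber\\
&=\alpha+\int\frac{d\varrho(t)}{(t-E_1)(t-\bar E_2)},
\end{align}
with $\alpha\geq0$ and a positive measure $\varrho$. The measure has positive density for $t<0$ and vanishes near the real fixed points. Two distinct fixed points in the closed upper half plane have $\mathcal K(E_1,E_2)=1$, so the strict Cauchy-Schwarz inequality gives
\be
\mathcal K(E_1,E_1)\,\mathcal K(E_2,E_2)>1.\label{CS}
\ee
At a non-real fixed point $\mathcal K(E,E)=1$. At a real one $\mathcal K(E,E)-1=M'(E)-1$, which has the sign of $h'$.

For small $\mu$ we have $h=\pi+\pi v\mu/d+O(\mu^2)>\pi$. Since $h(\mu_s)=\pi$, the equation $h=\pi$ has a smallest positive root $\mu_0$, and $h'(\mu_0)\leq0$. By \eqref{CS} every other fixed point has $\mathcal K(E,E)>1$. Every other root is therefore real and has $h'>0$. As $h>0$ and $h\to\infty$, there is exactly one simple root for each $n\geq2$, and it belongs to $Q$.

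It remains to count the roots with $n=1$. If $h'(\mu_0)<0$ there is exactly one more, and both are simple. Suppose instead that $h'(\mu_0)=0$. Since $M'''=6\int d\varrho/(t-E)^4>0$, a root of order higher than two would make $h<\pi$ just below $\mu_0$, which is false. So $\mu_0$ is a double root and a local minimum, and no other root with $n=1$ can follow it. In either case the total multiplicity is two. The zero of $\tilde Q$ has odd order and so accounts for exactly one. The other is a simple zero of $Q$. This completes (b).

\subsection{Longitudinal modes upstream}
We must show that $I\neq0$ for a mode with ${\rm Re}\kappa>0$. There are three ranges of velocity.

For $v\leq c_s$, $Z_0$ has no zero on $(0,1]$, and \eqref{Weq} gives
\be
E\,I=\int_0^1PZ_0^2\,|W'|^2>0.\label{Wgreen}
\ee

For $v>v_B$, $Z_0$ again has no zero, but $b$ lies in $(0,1)$. Multiply \eqref{Weq} by $W^*(u)=\overline{W(\bar u)}$ and integrate along a contour indented at $b$. Define $I=\int wZZ^*$ on this contour, on which Lagrange's identity also holds. Since $W'(b)=0$, the function $PZ_0^2W'W^{*\prime}$ is regular at $b$, so \eqref{Wgreen} is unchanged. This is true for both choices of indentation, so they give the same $I$. Complex conjugation exchanges them, so $I$ is real and nonzero.

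For $c_s<v<v_B$, that is $1<b<2$, neither side of \eqref{green} has a definite sign, and we shift the eigenvalue. The function $m=(b-2u)/[2u(b-u)^2]$ satisfies
\be
m'+\frac{m^2}{P}+R=-\frac{(2-b)(b-2u)}{4u^2f(b-u)^2}.
\ee
The function $u^\tau(a-u)$ is strictly concave, so it lies below its tangent at $u=b$,
\be
u^\tau(a-u)<\frac{b^\tau(b-2u)}{2-\tau}\qquad(u\neq b).
\ee
With $E_0=d(d-1)(2-b)/(2b^\tau)$ it follows that $U\equiv m'+m^2/P+R+E_0w<0$ on $(0,1)$. As $m|Z|^2$ vanishes at both ends, completing the square in \eqref{green} gives
\be
(E-E_0)\,I=\int_0^1\Big(P\Big|Z'-\frac{mZ}{P}\Big|^2-U|Z|^2\Big)>0,
\ee
so $I\neq0$. The same identity holds at $b=1$ when $Z$ is $f$ times a tensor mode. There $E_0$ corresponds to $\nu=1/2$, which is therefore not a zero of $Q_{\rm tensor}$, as claimed after \eqref{vB}.

Finally we show that each channel has infinitely many upstream modes. On $(0,a)$ both $P$ and $w$ are positive, so the number of zeros of $\chi$ there grows without bound as $\kappa\to+\infty$. On $(a,1)$ we have $Pw<0$, and Sturm comparison with $Z_0$ bounds the number of zeros of $\psi$ uniformly in $\kappa>0$. In the longitudinal channel with $b<1$ none of these zeros can reach $u=b$, because $\psi/Z_0$ is monotonic on $(b,1)$ and vanishes at the horizon. The Pr\"ufer angle of $(Z,PZ')$ at $u=a$ is thus unbounded for $\chi$ and bounded for $\psi$. The difference of the two angles passes through infinitely many multiples of $\pi$, and each of these is a zero of $Q$.

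\end{document}
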